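\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Alg}{\text{-}Alg}
\newcommand{\Ps}{Ps\text{-}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Zt}{\mathbb{Z}_3}
\newcommand{\sB}{\mathsf{B}}
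\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ww}{\mathfrak{w}}

\begin{document}

\title{A pseudomonad on $\Cat$ which is not equivalent to a $2$-monad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether every pseudomonad on the $2$-category of small categories is equivalent to a strict $2$-monad. This holds if the pseudomonad is generated by a set of operations, in particular if it has a rank, and it fails in general. In our counterexample the free algebra on one generator is a finite groupoid, and no strict model exists even if $\Cat$ is replaced by a biequivalent locally small $2$-category with equalizers. The obstruction comes from lifting one limit to algebras with respect to two families of $2$-cells, the identities and the invertible ones. The same method gives a $2$-monad on $\Cat$ whose pseudoalgebras are not the strict algebras of any $2$-monad.
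\end{abstract}

\section{Introduction}

Algebraic structure on categories is described in two ways. The theory of \cite{BKP} uses $2$-monads, whose axioms are equations. Free constructions with a bicategorical universal property give only pseudomonads, whose axioms hold up to coherent isomorphism (see \cite{Mar}, \cite{FGHW}, \cite{ASS}). The working assumption of the strict theory is that no generality is lost: Lack and Shulman \cite[\S1]{LS} record as a matter of experience that a strict $2$-monad can always be used. This is the coherence problem for pseudomonads:
\begin{center}
\emph{Is every pseudomonad on $\Cat$ equivalent to a $2$-monad on $\Cat$?}
\end{center}
As far as we know, it has not been answered either way. The closest results are of three kinds.
\begin{itemize}
\item After a biequivalent change of base, the endofunctor of a pseudomonad can be made strict, see \cite[\S1.3]{Mir}. This leaves the unit and the multiplication pseudonatural.
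\item Some particular pseudomonads on $\Cat$ have been strictified. For $M\times -$, with $M$ a monoidal category, this is Mac Lane's theorem (see \cite{CG}). For the free completion under a small class of colimits it is done in \cite{KL}.
\item For a fixed $2$-monad one may try to strictify its pseudoalgebras. Sufficient conditions are in \cite{P}, \cite{L}, and a counterexample is in \cite{Sh}. This is a different problem, since the $2$-monad is not allowed to change. If it is allowed to, then the pseudoalgebras of a $2$-monad with rank on a locally presentable base are the strict algebras of another $2$-monad, see \cite[\S1]{LS}.
\end{itemize}

Our main result, Theorem \ref{teo:main}, is that the answer is no. It remains no if the $2$-monad may live on any locally small $2$-category with equalizers which is biequivalent to $\Cat$. Theorem \ref{teo:set} shows that the answer is yes for pseudomonads generated by a set of operations, so a counterexample cannot have a rank. We also show (Corollary \ref{coro:prime}) that the rank hypothesis cannot be removed from the last statement in the list above.

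Our language of cones follows Szyld's treatment of limit lifting \cite{Sz}. There the structural $2$-cells of a cone are required to lie in a family $\Omega$, while the morphisms of cones do not depend on $\Omega$, and one keeps track of how membership in such a family is detected by the projections of a lifted limit. We consider such cones over a parallel pair of morphisms out of a free algebra. With the invertible $2$-cells we obtain the iso-inserter, which makes sense for any pseudomonad and is invariant under equivalence. With the identities we obtain the equalizer, which is available only for a $2$-monad. The equalizer is a full subalgebra of the iso-inserter, and it has no more objects than the domain of the pair. Hence the existence of a strict model forces the iso-inserter to have a full subalgebra of bounded size (Proposition \ref{prop:bound}), a condition in which the strict model no longer appears.

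In Sections \ref{sec:construction} and \ref{sec:main} we construct a pseudomonad which violates this bound. We use an infinitary operation which cannot be iterated in a free algebra, but can be iterated indefinitely elsewhere. We learned this device from Ad\'amek's example of a monad whose algebras are not cocomplete \cite{Ad}. Ruling out a presentation by showing that some set would be a proper class goes back at least to Freyd \cite{Fr}.

\section{Pseudomonads and biadjunctions} \label{sec:prelim}

We fix a Grothendieck universe, whose elements are called small, and we use the axiom of choice. $\Cat$ is the $2$-category of small categories. A $2$-category is locally small if its hom-categories are small. Pseudomonads are understood in the weakest sense, with a pseudofunctor as endofunctor.

We will handle pseudomonads only through biadjunctions, and we recall the facts that we need (see \cite{FGHW}, \cite{ASS}). A pseudofunctor $U\colon \A\to\Cat$ has a left biadjoint $F$ precisely when for each $X$ there are $FX$ and $\eta_X\colon X\to UFX$ such that all the functors
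\begin{equation} \label{eq:biadj}
U(-)\,\eta_X\colon \A(FX,A)\longrightarrow \Cat(X,UA)
\end{equation}
are equivalences. Then $S=UF$ is a pseudomonad. Every pseudomonad $S$ arises in this way from its pseudoalgebras $\Ps S\Alg$, and also from its Kleisli bicategory $\Kl(S)$. The latter has hom-categories $\Cat(X,SY)$, and its left biadjoint $J\colon\Cat\to\Kl(S)$ is the identity on objects. For any biadjunction inducing $S$ there is a comparison $\A\to \Ps S\Alg$ which commutes up to equivalence with both biadjoints, and $\Kl(S)$ is biequivalent, under $\Cat$, to the full sub-bicategory of $\A$ on the objects $FX$.

For a $2$-monad $T$ on $\K$ we write $T\Alg_s$ and $T\Alg_p$ for the $2$-categories of strict algebras with strict morphisms and with pseudomorphisms. We have
\begin{equation} \label{eq:free}
\K(X,A)\;\cong\; T\Alg_s(TX,A)\;\simeq\; T\Alg_p(TX,A),
\end{equation}
where the isomorphism is written $h\mapsto h^\#$ and the equivalence is the inclusion. No rank is needed for this. In this case $\Kl(T)$ is a $2$-category and $J$ has a strict right $2$-adjoint. Conversely, every identity-on-objects left $2$-adjoint is of this form.

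\begin{definition} \label{de:equiv}
Let $S$ be a pseudomonad on $\Cat$ and $T$ a pseudomonad on a $2$-category $\K$. We say that $S$ and $T$ are biequivalent if there are biequivalences $H\colon\Cat\to\K$ and $H'\colon \Kl(S)\to\Kl(T)$ and a pseudonatural equivalence $H'J\simeq JH$. We say that they are equivalent if this holds with $\K=\Cat$ and $H$ the identity.
\end{definition}

\begin{remark}
This is the usual notion in Kleisli form. A pseudonatural equivalence $HS\simeq TH$ compatible with the units and multiplications induces such an $H'$, and it is recovered from $H'J\simeq JH$ by passing to right biadjoints.
\end{remark}

\section{$\Omega$-cones and a bound for $2$-monads} \label{sec:bound}

Throughout this section $U\colon\A\to\Cat$ is a $2$-functor with a left biadjoint $F$. We will find a condition which must hold if this biadjunction can be described by a $2$-monad. As in \cite{Sz}, $\Omega_s$ is the family of identity $2$-cells and $\Omega_p$ is the family of invertible ones.

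\begin{definition}
Let $f,g\colon A\to B$ be arrows of a $2$-category, and let $\Omega$ be a family of $2$-cells. An $\Omega$-cone over $f,g$ with vertex $Q$ is an arrow $h\colon Q\to A$ together with a $2$-cell $\theta\colon fh\Rightarrow gh$ in $\Omega$. A morphism $(h,\theta)\to(h',\theta')$ is an arbitrary $2$-cell $\alpha\colon h\Rightarrow h'$ such that $g\alpha\circ\theta=\theta'\circ f\alpha$.
\end{definition}

The universal $\Omega_s$-cone is the equalizer, and the universal $\Omega_p$-cone is the iso-inserter. Since morphisms do not depend on $\Omega$, the $\Omega_s$-cones form a \emph{full} subcategory of the $\Omega_p$-cones.

\begin{definition} \label{de:closed}
Let $f,g\colon FX\to B$ in $\A$, and let $I(f,g)$ be the category of $\Omega_p$-cones over $f,g$ with vertex $F1$. A replete full subcategory $\cR$ of $I(f,g)$ is closed if the following holds for every small category $C$ and every $\Omega_p$-cone $(h,\theta)$ with vertex $FC$: if $(h\,Fc,\theta\,Fc)\in\cR$ for all objects $c\colon 1\to C$, then $(ht,\theta t)\in\cR$ for all $t\colon F1\to FC$.
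\end{definition}

\begin{remark} \label{rem:concrete}
By \eqref{eq:biadj}, $I(f,g)$ is equivalent to the iso-inserter of $Uf$ and $Ug$ in $\Cat$. Under this equivalence an arrow $t$ becomes an object of $UFC$, the arrow $Fc$ becomes $\eta(c)$, and $(ht,\theta t)$ becomes $(Uh(t),(U\theta)_t)$. Thus the closed subcategories are the replete full subalgebras of the iso-inserter, for the algebra structure which lifts to it (cf. \cite[\S2]{BKP}, \cite[\S4]{Sz}).
\end{remark}

\begin{definition} \label{de:model}
A strict model of $(\A,U,F)$ consists of a $2$-monad $T$ on a locally small $2$-category $\K$ with equalizers, a biequivalence $H\colon\Cat\to\K$, and a pseudofunctor $H'\colon\A\to T\Alg_p$ with a pseudonatural equivalence $H'F\simeq TH$, such that all the functors $\A(FC,B)\to T\Alg_p(H'FC,H'B)$ are equivalences.
\end{definition}

\begin{proposition} \label{prop:bound}
Assume that $(\A,U,F)$ has a strict model. Then for each $X$ there is a small cardinal $\lambda_X$ such that, for all $B$ and all $f,g\colon FX\to B$, the category $I(f,g)$ has a closed subcategory with at most $\lambda_X$ isomorphism classes of objects.
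\end{proposition}

\begin{proof}
Let $\lambda_X$ be the number of objects of $\K(H1,THX)$. Using $H'$ and \eqref{eq:free}, we may replace $f,g$ by strict morphisms $THX\to H'B$, and the $\Omega_p$-cones with vertex $FC$ by those in $T\Alg_s$ with vertex $THC$. These replacements are equivalences of categories which commute up to isomorphism with precomposition, so they identify the closed subcategories.

Let $\Psi_s(C)\subseteq\Psi_p(C)$ be the categories of $\Omega_s$-cones and of $\Omega_p$-cones over $f,g$ in $\K$ with vertex $HC$. Since $f$ and $g$ are strict, $(h,\theta)\mapsto(h^\#,\theta^\#)$ identifies them with the corresponding categories of cones in $T\Alg_s$ with vertex $THC$. Let $\cR$ be the replete full subcategory of $\Psi_p(1)$ generated by $\Psi_s(1)$. An $\Omega_s$-cone is determined by its arrow $h$, so $\cR$ has at most $\lambda_X$ isomorphism classes. We will show that it is closed.

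For both $\Psi=\Psi_s$ and $\Psi=\Psi_p$, the canonical functor
\begin{equation} \label{eq:points}
\Psi(C)\longrightarrow\Cat(C,\Psi(1))
\end{equation}
is an equivalence. Indeed, this is so for $\Psi=\K(H-,Q)$ with $Q$ any object, because $H$ is a biequivalence. Now $\Psi_s$ has this form, with $Q$ the equalizer of $f,g$. And $\Psi_p$ is the pointwise iso-inserter of two transformations between pseudofunctors of this form, while iso-inserters are invariant under equivalence and are preserved by $\Cat(C,-)$.

Let $(h,\theta)\in\Psi_p(C)$ be a cone whose restrictions to the objects of $C$ lie in $\cR$. The corresponding functor $C\to\Psi_p(1)$ takes values in $\cR$. As $\Psi_s(1)$ is full, this functor is isomorphic to one with values in $\Psi_s(1)$. By \eqref{eq:points}, $(h,\theta)$ is therefore isomorphic to an $\Omega_s$-cone $(k,id)$. Then $(k^\#,id)$ is an $\Omega_s$-cone in $T\Alg_s$, and so is its composite with any strict morphism $t\colon TH1\to THC$. Hence $(h^\#t,\theta^\#t)$ lies in $\cR$.
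\end{proof}

\section{Pseudomonads generated by a set of operations} \label{sec:set}

This section is not needed for the main theorem, but it shows where a counterexample has to be looked for. The case of pseudomonads with rank may well be known to experts. We use the endomorphism $2$-monad of a forgetful functor, an idea due to Kelly \cite{K}.

An operation of a pseudomonad $S$ on $\Cat$ is a pair $(C,t)$ with $t$ an object of $SC$. For $k\colon C\to SX$ we write $k^\#\colon SC\to SX$ for its Kleisli extension.

\begin{definition}
A small set $\cO$ of operations generates $S$ if, for every $X$, no proper replete full subcategory $\cR$ of $SX$ has both of these properties: it contains the objects $\eta(x)$, and it contains $k^\#t$ for all $(C,t)\in\cO$ and $k\colon C\to\cR$.
\end{definition}

\begin{example}
Suppose that $S$ has a rank, that is, it preserves $\lambda$-filtered bicolimits for some small regular $\lambda$, which we may take to be uncountable. Each $X$ is the $\lambda$-filtered union of its subcategories $k\colon C\to X$ with fewer than $\lambda$ arrows. So every object of $SX$ is isomorphic to some $S(k)(t)\cong(\eta k)^\#t$, and $S$ is generated by a small set.
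\end{example}

\begin{theorem} \label{teo:set}
A pseudomonad $S$ on $\Cat$ which is generated by a small set $\cO$ of operations is equivalent to a $2$-monad on $\Cat$.
\end{theorem}

\begin{proof}
Let $U\colon\Kl(S)\to\Cat$ be the right biadjoint, and let $\cH$ be the (large) $2$-category of pseudofunctors $\Kl(S)\to\Cat$, pseudonatural transformations and modifications. Cotensors lift strictly to $\cH$: for $U^X=\Cat(X,U-)$ we have an isomorphism $\cH(P,U^X)\cong[X,\cH(P,U)]$. Put $T_\infty Y=\cH(U^Y,U)$, and let $\cL$ be the $2$-category whose objects are the small categories, with
\[ \cL(X,Y)=\cH(U^Y,U^X)\cong[X,T_\infty Y]. \]
There is a $2$-functor $J'\colon\Cat\to\cL$ given by $k\mapsto U^k$. Since $U^X\simeq\Kl(S)(JX,-)$ pseudonaturally in $X$, the bicategorical Yoneda lemma gives a biequivalence $\Kl(S)\simeq\cL$ under $\Cat$. In particular $T_\infty Y\simeq SY$ is locally small, and we may regard each $(C,t)\in\cO$ as having $t\in T_\infty C$. For $k\colon X\to T_\infty Y$, let $k^\#\colon T_\infty X\to T_\infty Y$ be composition with $k$ in $\cL$. We now have strict equalities $k^\#(J'x)=kx$ and $k^\#l^\#=(k^\#l)^\#$.

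Let $TX$ be the smallest full subcategory of $T_\infty X$ which contains the objects $J'x$, and contains $l^\#t$ for all $(C,t)\in\cO$ and $l\colon C\to TX$. It is reached in $\lambda$ steps, for any regular $\lambda$ exceeding the size of each $C$ in $\cO$, and each step adds a small set of objects. So $TX$ is (isomorphic to) a small category. A functor into the replete closure of $TX$ is isomorphic to one into $TX$, so this replete closure is also stable under $\cO$. As $\cO$ generates $S$, the inclusion $TX\to T_\infty X$ is an equivalence.

If $k\colon X\to TY$, then $k^\#$ maps $TX$ into $TY$. Indeed, by the two equalities above, the objects of $T_\infty X$ which $k^\#$ sends into $TY$ include the $J'x$ and are stable under $\cO$. It follows that the categories $\Cat(X,TY)$ are the hom-categories of a sub-$2$-category $\cL'$ of $\cL$, through which $J'$ factors. The $2$-functor $J'\colon\Cat\to\cL'$ has the right $2$-adjoint $Y\mapsto TY$, so $T$ is a $2$-monad with $\Kl(T)=\cL'$. Finally, $\cL'\to\cL$ is the identity on objects and an equivalence on hom-categories.
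\end{proof}

\section{Partial algebras and the pseudomonad $S$} \label{sec:construction}

In this section we construct the counterexample. A \emph{summand} of a groupoid is a union of connected components. For a group $A$ we write $\sB A$ for the one-object groupoid, and $\Zt$ is the group of order $3$.

\subsection{An ultrafilter functor}

Let $Y$ be a small groupoid. We define a groupoid $\beta Y$ whose objects are the ultrafilters on the set of objects of $Y$. It is generated by one arrow $[\ww]\colon \mathrm{dom}_*\ww\to\mathrm{cod}_*\ww$ for each ultrafilter $\ww$ on the set of arrows. We impose the relations
\[ [\mathrm{comp}_*\mathfrak q]=[(\mathrm{pr}_1)_*\mathfrak q]\circ[(\mathrm{pr}_2)_*\mathfrak q] \]
for each ultrafilter $\mathfrak q$ on the set of composable pairs, and then $k^2=1$ for every automorphism $k$.

Functors act by direct image, and a natural transformation $\alpha\colon f\Rightarrow g$ acts with components $(\beta\alpha)_\uu=[\alpha_*\uu]$. Naturality at $[\ww]$ follows from the relations for the images of $\ww$ under $k\mapsto(\alpha_{\mathrm{cod}\,k},fk)$ and $k\mapsto(gk,\alpha_{\mathrm{dom}\,k})$. Vertical composites, and hence identities, are preserved for the same reason, and whiskerings are preserved by definition. So $\beta$ is a $2$-functor on groupoids. It preserves finite coproducts, since an ultrafilter on a finite disjoint union is concentrated on exactly one of its parts.

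For a group $A$ we have $\beta\sB A=\sB\Gamma(A)$ for a group $\Gamma(A)$. Let $M$ be an $\mathbb F_2$-vector space. An ultrafilter $\ww$ on $M$ has a limit in the double dual $M^{**}$, which sends a linear form to the value it takes $\ww$-almost everywhere. Taking limits respects the relations, so it defines a homomorphism $\lim\colon\Gamma(M)\to M^{**}$, natural in $M$.

For a groupoid $Z$, let $LZ=[\sB\Zt,Z]$ be the groupoid of pairs $(y,p)$ with $p\in\Aut(y)$ and $p^3=1$. It is the sum of the part $L_0Z$ where $p=1$ and the part $L'Z$ where $p\neq1$. Both $L$ and $L_0$ are $2$-functors. We define the $2$-functor $\Phi$ by letting $\Phi Z$ be the pushout of $\beta LZ\leftarrow\beta L_0Z\to1$. Thus
\[ \Phi Z\cong\beta L'Z\sqcup1, \]
and the following properties are immediate.
\begin{enumerate}
\item[($\Phi1$)] $\Phi Z$ has no automorphisms of order $3$.
\item[($\Phi2$)] The map $\Phi Z\to\Phi(Z\sqcup Z')$ is the inclusion of a summand. It is an isomorphism if $Z'$ has no automorphisms of order $3$.
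\item[($\Phi3$)] Suppose that $y$ is the only object of its component, $\Aut(y)$ is abelian, and $p\in\Aut(y)$ has order $3$. Then the principal ultrafilter $\langle y,p\rangle$ on $(y,p)$ is the only object of its component of $\Phi Z$, and its automorphism group is $\Gamma(\Aut(y))$.
\end{enumerate}

\subsection{Partial algebras}

\begin{definition}
A partial algebra $(Z,D,a)$ consists of a small groupoid $Z$, a summand $D$ of $\Phi Z$ and a functor $a\colon D\to Z$. It is total if $D=\Phi Z$. A morphism $(Z,D,a)\to(Z',D',a')$ is a functor $f\colon Z\to Z'$ with $\Phi f(D)\subseteq D'$, together with a natural isomorphism $\overline f\colon a'\,\Phi f|_D\Rightarrow fa$. A $2$-cell is a natural transformation $\alpha\colon f\Rightarrow g$ such that
\begin{equation} \label{eq:2cell}
\alpha_{a\omega}\circ\overline f_\omega=\overline g_\omega\circ a'((\Phi\alpha)_\omega)\qquad\text{for all }\omega\in D.
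\end{equation}
With the composition $\overline{gf}=g\overline f\circ\overline g\,\Phi f$, these form a $2$-category $\cP$, all of whose $2$-cells are invertible.
\end{definition}

The \emph{completion} of $(Z,D,a)$ is the groupoid $\widehat Z=Z\sqcup(\Phi Z\setminus D)$. By ($\Phi1$) and ($\Phi2$) we may identify $\Phi\widehat Z$ with $\Phi Z$. Hence $\widehat Z$ is a total algebra, whose structure map, still denoted $a$, is the given one on $D$ and the inclusion on $\Phi Z\setminus D$. The inclusion $Z\to\widehat Z$ is a morphism with identity structural $2$-cell.

\begin{proposition} \label{prop:completion}
For every total algebra $(B,b)$, the restriction $\cP(\widehat Z,B)\to\cP(Z,B)$ is fully faithful and surjective on objects.
\end{proposition}

\begin{proof}
Under the identification above, $\Phi$ of a functor or natural transformation defined on $\widehat Z$ is $\Phi$ of its restriction to $Z$. So a morphism $f\colon Z\to B$ can be extended by $b\,\Phi f$ on $\Phi Z\setminus D$, with $\overline f$ the identity there. We call this its \emph{standard extension}. Given a $2$-cell $\alpha$ between the restrictions of two morphisms $\widehat Z\to B$, equation \eqref{eq:2cell} at $\omega\notin D$ determines the missing component $\alpha_\omega$. The resulting formula is natural in $\omega$.
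\end{proof}

\subsection{A diagram of partial algebras} \label{sub:diagram}

From now on $\kappa$ ranges over the small infinite cardinals, viewed as ordinals. Let $M_\kappa$ be the $\mathbb F_2$-vector space with basis $(m_\xi)_{\xi<\kappa}$. For $0<\delta<\kappa$, choose an ultrafilter $\uu_\delta$ on the set $\delta$ which contains all the intervals $[\xi,\delta)$ with $\xi<\delta$. Let $\ell_\delta\in M_\kappa^{**}$ be the limit of the image of $\uu_\delta$ under $\xi\mapsto m_\xi$.

The $\ell_\delta$ are linearly independent. Indeed, let $0=\delta_0<\delta_1<\dots<\delta_n$, and consider the linear form whose value on $m_\xi$ is $1$ exactly when $\delta_{n-1}\le\xi<\delta_n$. Then $\ell_{\delta_n}$ sends it to $1$, and $\ell_{\delta_j}$ sends it to $0$ for $0<j<n$. We may thus choose a linear map
\begin{equation} \label{eq:w}
w_\kappa\colon M_\kappa^{**}\to M_\kappa\qquad\text{with}\quad w_\kappa(\ell_\delta)=m_\delta\quad(0<\delta<\kappa).
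\end{equation}

For a small set $V$, let $\Inj(V)$ be the set of all injections $s\colon\kappa\to V$, for all $\kappa$. This is a small set, and it is empty if $V$ is finite. Put
\[ EV=V\sqcup\{\bot\}\sqcup(\Inj(V)\times\{0,1\}),\qquad NV=V\sqcup\{\bot\}\sqcup\Inj(V), \]
with the evident projection $\pi\colon EV\to NV$. Given $\varphi\colon V\to EV'$, we say that $s\in\Inj(V)$ \emph{survives} $\varphi$ if $\varphi s$ is an injection with values in $V'$. We extend $\varphi$ to $\varphi^\#\colon EV\to EV'$ by sending $(s,\epsilon)$ to $(\varphi s,\epsilon)$ if $s$ survives, and all other elements of $EV\setminus V$ to $\bot$.

Let $\psi\colon V'\to EV''$. Since $\psi^\#$ maps $EV'\setminus V'$ into $EV''\setminus V''$, we have:
\begin{equation} \label{eq:survive}
s\text{ survives }\psi^\#\varphi\iff s\text{ survives }\varphi\text{ and }\varphi s\text{ survives }\psi.
\end{equation}
It follows that $(\psi^\#\varphi)^\#=\psi^\#\varphi^\#$, and so $E$ is a monad on sets. Let $\cD$ be its Kleisli category, with composition written $\psi\cdot\varphi$. Each $\varphi^\#$ descends along $\pi$ to a map $NV\to NV'$, which we write $n\mapsto\varphi n$.

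For $n\in NV$, put $M_n=M_\kappa$ and $w_n=w_\kappa$ if $n$ is an injection with domain $\kappa$. Put $M_n=0$ and $w_n=0$ otherwise. For $\varphi\colon V\to V'$ in $\cD$ we define:
\begin{itemize}
\item a linear map $\varphi_n\colon M_n\to M_{\varphi n}$, which is the identity if $n$ is an injection surviving $\varphi$, and zero otherwise;
\item an element $c(\varphi,n)\in M_{\varphi n}$, which is $m_0$ if $n\in V$ and $\varphi(n)$ has the form $(s,1)$, and zero otherwise.
\end{itemize}
These satisfy
\begin{equation} \label{eq:cocycle}
\varphi_nw_n=w_{\varphi n}\varphi_n^{**},\qquad(\psi\cdot\varphi)_n=\psi_{\varphi n}\varphi_n,\qquad c(\psi\cdot\varphi,n)=c(\psi,\varphi n)+\psi_{\varphi n}(c(\varphi,n)).
\end{equation}
The first equation holds because $\varphi_n$ is an identity or zero, and the second follows from \eqref{eq:survive}. In the third, all terms vanish unless $n\in V$ and $\varphi(n)$ either lies in $V'$ or has the form $(s,1)$. In the former case both sides are $c(\psi,\varphi n)$. In the latter case both sides are $m_0$ if $s$ survives $\psi$, and $0$ if it does not.

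\begin{definition}
The partial algebra $GV$ has objects $z$ and $z_n$ $(n\in NV)$, with no arrows between distinct objects, and
\[ \Aut(z)=\textstyle\bigoplus_{n\in NV}\Zt,\qquad\Aut(z_n)=\Zt\times M_n. \]
Let $p_n\in\Aut(z)$ and $q_n\in\Aut(z_n)$ be the generators of the copies of $\Zt$. The summand $D_V$ has the objects $\langle z,p_n\rangle$ and $\langle z_n,q_n\rangle$, see $(\Phi3)$. The functor $a$ sends both of them to $z_n$. It is trivial on the automorphisms of $\langle z,p_n\rangle$, and on those of $\langle z_n,q_n\rangle$ it is the composite
\[ \Gamma(\Zt\times M_n)\longrightarrow\Gamma(M_n)\xrightarrow{\ \lim\ }M_n^{**}\xrightarrow{\ w_n\ }M_n\subseteq\Aut(z_n). \]
\end{definition}

For $\varphi\colon V\to V'$ in $\cD$, let $G\varphi$ be the functor given by $z\mapsto z$, $z_n\mapsto z_{\varphi n}$, $p_n\mapsto p_{\varphi n}$, $q_n\mapsto q_{\varphi n}$, and by $\varphi_n$ on $M_n$. Then $\Phi G\varphi$ maps $D_V$ into $D_{V'}$, and $a\,\Phi G\varphi=G\varphi\,a$ on $D_V$ by the first equation of \eqref{eq:cocycle}. As structural $2$-cell, however, we take
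\[ (\overline{G\varphi})_{\langle z,p_n\rangle}=c(\varphi,n),\qquad(\overline{G\varphi})_{\langle z_n,q_n\rangle}=1, \]
which is natural because $\Aut(z_{\varphi n})$ is abelian. Clearly $G$ preserves identities, and the other two equations of \eqref{eq:cocycle} say that it preserves composition. We have thus a functor $G\colon\cD\to\cP$.

\subsection{The biadjunction} \label{sub:biadj}

\begin{definition}
The $2$-category $\A$ has as objects the triples $(V,B,\gamma)$, with $V$ a small set, $B$ a total algebra and $\gamma\colon GV\to B$ in $\cP$. An arrow $(V,B,\gamma)\to(V',B',\gamma')$ is a triple $(\varphi,f,\widetilde f)$, with $\varphi\colon V\to V'$ in $\cD$, $f\colon B\to B'$ in $\cP$, and $\widetilde f\colon\gamma'\,G\varphi\Rightarrow f\gamma$ a $2$-cell of $\cP$. Arrows compose by pasting. There are $2$-cells only between arrows with the same $\varphi$, and a $2$-cell $(\varphi,f,\widetilde f)\Rightarrow(\varphi,g,\widetilde g)$ is a $2$-cell $\alpha\colon f\Rightarrow g$ of $\cP$ with $\alpha\gamma\circ\widetilde f=\widetilde g$. The $2$-functor $U\colon\A\to\Cat$ is given by
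\[ U(V,B,\gamma)=EV\times B,\qquad U(\varphi,f,\widetilde f)=\varphi^\#\times f, \]
where $EV$ is regarded as a discrete category.
\end{definition}

For a small category $X$, let $\pi_0X$ be its set of components and $\Pi X$ its groupoid reflection. The groupoid $Z_X=\Pi X\sqcup G(\pi_0X)$ is a partial algebra, with the same $D$ and $a$ as $G(\pi_0X)$, by ($\Phi2$). We put
\[ FX=(\pi_0X,\ \widehat{Z_X},\ \text{inclusion}), \]
and we let $\eta_X\colon X\to E(\pi_0X)\times\widehat{Z_X}$ be the evident functor.

\begin{proposition} \label{prop:biadj}
These data make $F$ a left biadjoint of $U$.
\end{proposition}

\begin{proof}
Let $A=(V',B,\gamma')$. A functor $X\to UA$ is a pair $(\varphi,k)$, with $\varphi\colon\pi_0X\to V'$ in $\cD$ and $k\colon\Pi X\to B$. A natural transformation $(\varphi,k)\Rightarrow(\varphi',k')$ exists only if $\varphi=\varphi'$, and then it is just one from $k$ to $k'$. Note that
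\[ \cP(Z_X,B)\cong\Cat(\Pi X,B)\times\cP(G\pi_0X,B). \]
Let $f\colon\widehat{Z_X}\to B$ be the standard extension of $(k,\gamma'\,G\varphi)$, and put
\[ [\varphi,k]=(\varphi,f,id)\colon FX\to A. \]
The functor \eqref{eq:biadj} sends $[\varphi,k]$ to $(\varphi,k)$, so it is surjective on objects. By Proposition \ref{prop:completion}, a $2$-cell $(\varphi,f,\widetilde f)\Rightarrow(\varphi,g,\widetilde g)$ between arrows $FX\to A$ amounts to its restrictions to $\Pi X$ and to $G\pi_0X$. The first is arbitrary, and the second has to be $\widetilde g\circ\widetilde f^{-1}$. So \eqref{eq:biadj} is also fully faithful.
\end{proof}

We denote by $S=UF$ the resulting pseudomonad on $\Cat$. Note that $S1$ is a finite groupoid: $Z_1$ is finite, all ultrafilters on a finite set are principal, and so $\beta L'Z_1$ is a quotient of $L'Z_1$.

\section{The pseudomonad $S$ has no strict model} \label{sec:main}

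We can now prove our main result. Its two corollaries concern algebras.

\begin{theorem} \label{teo:main}
The pseudomonad $S$ is not biequivalent to any $2$-monad on a locally small $2$-category with equalizers. In particular, it is not equivalent to any $2$-monad on $\Cat$.
\end{theorem}

\begin{proof}
By \eqref{eq:free}, a biequivalence as in Definition \ref{de:equiv} would give a strict model of the full sub-$2$-category of $\A$ on the objects $FX$. By Proposition \ref{prop:bound} with $X=1$, it therefore suffices to find, for each $\kappa$, arrows $f,g\colon F1\to F\kappa$ such that every closed subcategory of $I(f,g)$ has at least $\kappa$ isomorphism classes. Here $\kappa$ is viewed as a discrete category.

Write $\pi_01=\{v\}$, and let $s\in\Inj(\kappa)$ be the identity. Define $\varphi_0,\varphi_1\colon\{v\}\to\kappa$ in $\cD$ by $\varphi_\epsilon(v)=(s,\epsilon)$, and put
\[ f=[\varphi_0,z],\qquad g=[\varphi_1,z], \]
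where $z$ denotes the functor $1\to\widehat{Z_\kappa}$ which picks out the object $z$. We use the same letter for an arrow of $\A$ and for its component in $\cP$. The morphisms $G\varphi_0$ and $G\varphi_1$ have the same underlying functor. Hence $f$ and $g$ have the same underlying functor $u\colon\widehat{Z_1}\to\widehat{Z_\kappa}$, and it satisfies
\[ uz=z,\qquad up_v=p_s,\qquad uz_v=z_s,\qquad uq_v=q_s. \]
All the components of $\overline f$ and $\overline g$ are identities, except for
\begin{equation} \label{eq:twist}
\overline g_{\langle z,p_v\rangle}=m_0\in\Aut(z_s)=\Zt\times M_\kappa.
\end{equation}

We describe $I(f,g)$ as in Remark \ref{rem:concrete}. The only element of $E\{v\}=\{v,\bot\}$ on which $\varphi_0^\#$ and $\varphi_1^\#$ agree is $\bot$. So the objects are the pairs $(y,\sigma)$ with $y\in\widehat{Z_1}$ and $\sigma\in\Aut(uy)$. The arrows $(y,\sigma)\to(y',\sigma')$ are the $j\colon y\to y'$ with $uj\circ\sigma=\sigma'\circ uj$. Since $\Aut(z_s)$ is abelian, the objects $(z_v,m_\delta)$ for $\delta<\kappa$ are pairwise non-isomorphic. We will show that any closed subcategory $\cR$ contains all of them.

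Let $C$ be a small groupoid, and consider a functor $C\to\cR$. It is given by $k\colon C\to\widehat{Z_1}$ and $\tau\colon uk\Rightarrow uk$. Let $h=[\bot,k]\colon FC\to F1$, where $\bot$ denotes the constant map. By Proposition \ref{prop:biadj} there is a unique $2$-cell $\theta\colon fh\Rightarrow gh$ which restricts to $\tau$ on $C$, and it is invertible. As $\cR$ is closed,
\begin{equation} \label{eq:inR}
(hy,\theta_y)\in\cR\qquad\text{for every object }y\text{ of }\widehat{Z_C}.
\end{equation}
We compute this pair for two kinds of object.

First let $y=z$. The $2$-cells $\widetilde{fh}$ and $\widetilde{gh}$ are identities, so $\theta$ is the identity on $G\pi_0C$. Since $hz=z$, taking $C$ empty in \eqref{eq:inR} gives $(z,1)\in\cR$.

Next let $\omega$ be an object of $\beta L'C$. It lies in $\Phi Z_C\setminus D$, so it is also an object of $\widehat{Z_C}$, and $a\omega=\omega$. As $h$ is a standard extension, $h\omega=a(\Phi k\,\omega)$ and $\overline h_\omega=1$. Hence $\overline{fh}_\omega=1$ and $\overline{gh}_\omega=\overline g_{\Phi k\,\omega}$. Equation \eqref{eq:2cell} for $\theta$ now computes $\theta_\omega$, and \eqref{eq:inR} becomes
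\begin{equation} \label{eq:step}
\Big(a(\Phi k\,\omega),\ \ \overline g_{\Phi k\,\omega}\circ a\big((\Phi\tau)_\omega\big)\Big)\in\cR.
\end{equation}

We now argue by induction on $\delta$. Let $r$ be the generator of $\Zt$.

For $\delta=0$, take $C=\sB\Zt$, with $k(*)=z$, $k(r)=p_v$ and $\tau=1$. This is a functor into $\cR$, because $(z,1)\in\cR$ and $\cR$ is full. For $\omega=\langle *,r\rangle$ we have $\Phi k\,\omega=\langle z,p_v\rangle$. By \eqref{eq:twist}, the object \eqref{eq:step} is $(z_v,m_0)$.

Let $0<\delta<\kappa$, and assume that $(z_v,m_\xi)\in\cR$ for all $\xi<\delta$. Take $C=\delta\times\sB\Zt$. Let $k$ send each object $\xi$ to $z_v$ and each copy of $r$ to $q_v$, and put $\tau_\xi=m_\xi$. Then $\tau$ is natural, because $m_\xi$ commutes with $q_s$, and we have again a functor into $\cR$. Let $\omega$ be the image of $\uu_\delta$ under $\xi\mapsto(\xi,r)$. Then $\Phi k\,\omega=\langle z_v,q_v\rangle$, where $\overline g$ is the identity. The automorphism $(\Phi\tau)_\omega$ of $\langle z_s,q_s\rangle$ is the generator of $\Gamma(\Zt\times M_\kappa)$ given by the image of $\uu_\delta$ under $\xi\mapsto m_\xi$. The functor $a$ sends it to $w_\kappa(\ell_\delta)$, which is $m_\delta$ by \eqref{eq:w}. So the object \eqref{eq:step} is $(z_v,m_\delta)$, and the induction is complete.
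\end{proof}

\begin{remark}
Although $S1$ is finite, the proof shows that for an equivalent $2$-monad $T$ the category $T1$ would need at least $\kappa$ objects for every small $\kappa$. The obstruction is thus one of size. The construction in Theorem \ref{teo:set} still gives strict free algebras $T_\infty X\simeq SX$, but they are large.
\end{remark}

\begin{corollary} \label{coro:alg}
There is no $2$-monad $T$ on $\Cat$ such that $\Ps S\Alg$ is biequivalent, over $\Cat$, to one of $T\Alg_s$, $T\Alg_p$ or $\Ps T\Alg$.
\end{corollary}

\begin{proof}
Each of the three forgetful $2$-functors has a left biadjoint which induces $T$. A biequivalence over $\Cat$ commutes up to equivalence with the left biadjoints. It would therefore restrict to the free algebras, and make $S$ equivalent to $T$.
\end{proof}

The same computation shows that weak algebras can escape the strict theory even when the monad itself is strict.

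\begin{corollary} \label{coro:prime}
There is a $2$-monad $R$ on $\Cat$ such that $\Ps R\Alg$ is not biequivalent over $\Cat$ to $T\Alg_p$ for any $2$-monad $T$ on $\Cat$.
\end{corollary}

\begin{proof}
Repeat \S\ref{sub:diagram} and \S\ref{sub:biadj} with $\Inj(V)$ replaced by the empty set, and mark the results with a superscript $\circ$. Nothing changes for finite $V$. Now every $G^\circ\varphi$ has identity structural $2$-cell. So the arrows $[\varphi,k]\colon F^\circ X\to F^\circ Y$ are exactly those for which $\overline f$ and $\widetilde f$ are identities. They form a $2$-category whose hom-categories are isomorphic to $\Cat(X,U^\circ F^\circ Y)$, $2$-naturally in $X$. This is the Kleisli $2$-category of a $2$-monad $R$ equivalent to $U^\circ F^\circ$.

Suppose that $\Ps R\Alg$ is biequivalent over $\Cat$ to $T\Alg_p$. Composing with the comparison $\A^\circ\to\Ps R\Alg$ gives a strict model of $(\A^\circ,U^\circ,F^\circ)$. Indeed, the composite commutes with both biadjoints, so by \eqref{eq:biadj} it is an equivalence on the hom-categories out of free objects.

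Given $\kappa$, let $V=\{x_0,x_1\}$ and define $\varphi\colon V\to\kappa$ in $\cD$ by $\varphi(x_\epsilon)=(s,\epsilon)$, with $s$ the identity of $\kappa$. Let $\gamma$ be the composite of $G\varphi\colon G^\circ V=GV\to G\kappa$ with the inclusion into $\widehat{Z_\kappa}$. Then $B=(V,\widehat{Z_\kappa},\gamma)$ is an object of $\A^\circ$. The arrows $[x_0,z]$ and $[x_1,z]$ from $F^\circ1$ to $B$ have the same components in $\cP$ as the arrows $f,g$ in the proof of Theorem \ref{teo:main}, and their components in $\cD^\circ$ again agree only on $\bot$. That proof applies with $F^\circ C$ in place of $FC$, and shows that every closed subcategory has at least $\kappa$ isomorphism classes. As $\kappa$ is arbitrary, this contradicts Proposition \ref{prop:bound}.
\end{proof}

\begin{remark}
Two features of $S$ are unavoidable in a counterexample. By Theorem \ref{teo:set}, it cannot be generated by a set of operations. Its free algebras must also have non-trivial automorphisms. Otherwise we could transport the structure to skeleta of the categories $SX$, in which every isomorphism, and hence every coherence constraint, is an identity. We do not know whether the bound of Proposition \ref{prop:bound} is also sufficient for a pseudomonad on $\Cat$ to be equivalent to a $2$-monad.
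\end{remark}

\begin{thebibliography}{99}

\bibitem{BKP} R.~Blackwell, G.~M.~Kelly, A.~J.~Power, \emph{Two-dimensional monad theory}, J. Pure Appl. Algebra 59 (1989), 1--41.

\bibitem{Mar} F.~Marmolejo, \emph{Doctrines whose structure forms a fully faithful adjoint string}, Theory Appl. Categ. 3 (1997), 24--44.

\bibitem{FGHW} M.~Fiore, N.~Gambino, M.~Hyland, G.~Winskel, \emph{Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures}, Selecta Math. 24 (2018), 2791--2830.

\bibitem{ASS} N.~Arkor, P.~Saville, A.~Slattery, \emph{Bicategories of algebras for relative pseudomonads}, arXiv:2501.12510.

\bibitem{LS} S.~Lack, M.~Shulman, \emph{Enhanced $2$-categories and limits for lax morphisms}, Adv. Math. 229 (2012), 294--356.

\bibitem{Mir} A.~Miranda, \emph{Enriched Kleisli objects for pseudomonads}, arXiv:2311.15618.

\bibitem{CG} M.~Capucci, B.~Gavranovi\'c, \emph{Actegories for the working amthematician}, arXiv:2203.16351.

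\bibitem{KL} G.~M.~Kelly, S.~Lack, \emph{On the monadicity of categories with chosen colimits}, Theory Appl. Categ. 7 (2000), 148--170.

\bibitem{P} A.~J.~Power, \emph{A general coherence result}, J. Pure Appl. Algebra 57 (1989), 165--173.

\bibitem{L} S.~Lack, \emph{Codescent objects and coherence}, J. Pure Appl. Algebra 175 (2002), 223--241.

\bibitem{Sh} M.~Shulman, \emph{Not every pseudoalgebra is equivalent to a strict one}, Adv. Math. 229 (2012), 2024--2041.

\bibitem{Sz} M.~Szyld, \emph{A general limit lifting theorem for $2$-dimensional monad theory}, arXiv:1702.03303.

\bibitem{Ad} J.~Ad\'amek, \emph{Colimits of algebras revisited}, Bull. Austral. Math. Soc. 17 (1977), 433--450.

\bibitem{Fr} P.~Freyd, \emph{Homotopy is not concrete}, Lecture Notes in Math. 168, Springer (1970), 25--34.

\bibitem{K} G.~M.~Kelly, \emph{Coherence theorems for lax algebras and for distributive laws}, Lecture Notes in Math. 420, Springer (1974), 281--375.

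\end{thebibliography}

\end{document}
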